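\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,array}
\usepackage[margin=2.8cm]{geometry}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

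\begin{document}

\title[Simple conservative and terminal algebras]{Classification of simple conservative algebras of finite growth and of simple terminal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional simple complex conservative algebras, in the sense of Kantor, whose Tits--Kantor--Koecher Lie algebra has finite growth. They form four families, indexed by marked Dynkin diagrams and by gradings of Lie algebras of Cartan type. We deduce the complete list of simple terminal algebras, previously known only in the presence of a left quasi-unit. Without the growth condition, the classification of simple conservative algebras is shown to be wild.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a finite-dimensional complex vector space with a bilinear product $\mu(a,b)=ab$, and let $L_a$ be the left multiplication by $a\in V$. An endomorphism $A$ of $V$ acts on a bilinear map $B:V\times V\to V$ by
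\begin{equation}\label{eq:action}
(A\cdot B)(x,y)=AB(x,y)-B(Ax,y)-B(x,Ay)\;.
\end{equation}
The maps $L_a\cdot\mu$ vanish if $V$ is a Lie algebra. If $V$ is a unital Jordan algebra, they form one of the three graded components of the Tits--Kantor--Koecher (TKK) Lie algebra of $V$ \cite{Tits,Kan64,Koe}. Kantor extended this construction to the following class of algebras.

\begin{definition}[\cite{Kan72,Kan89}]\label{def:cons}
The algebra $V$ is \emph{conservative} if there is a second product $*$ on $V$ such that
\begin{equation}\label{eq:cons}
L_b\cdot(L_a\cdot\mu)=-L_{a*b}\cdot\mu\qquad\text{for all }a,b\in V\;.
\end{equation}
It is \emph{terminal} if \eqref{eq:cons} holds with $a*b=\frac13(2ab+ba)$. A \emph{left quasi-unit} is an element $e\in V$ with $L_e\cdot\mu=-\mu$.
\end{definition}

This definition of a terminal algebra is equivalent to the original one by \cite[Theorem 2]{Kan89}. Associative, Lie, left Leibniz and Jordan algebras are conservative, and the last three are terminal. The commutative terminal algebras are exactly the Jordan algebras. We refer to \cite{KKP,Pop} for these facts. As usual, $V$ is \emph{simple} if $VV\neq0$ and its only two-sided ideals are $0$ and $V$.

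The problem of classifying the simple conservative algebras goes back to Kantor, and it has been solved only under additional hypotheses. Kantor treated the algebras of order two in \cite{Kan72}, classified the simple terminal algebras \emph{with a left quasi-unit} in \cite{Kan89}, and discussed further classification questions in \cite{Kan89b}. The commutative and anti-commutative cases are covered by the classification of simple rigid superalgebras by Cantarini and Kac \cite{CK}. Accounts of this work are given in \cite{KLP,Pop}.

A simple conservative algebra $V$ determines a $\ZZ$-graded Lie algebra $\fg=\bigoplus\fg_k$ with $\fg_1=V$, see \S\ref{sec:TKK}. We say that $V$ has \emph{finite growth} if $\dim\fg_k$ is bounded by a polynomial in $|k|$. This is automatic for terminal algebras and for algebras of finite order. The purpose of this paper is to classify the simple conservative algebras of finite growth, with no assumption on units or on the symmetry of the product.

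Two constructions enter the answer. If $\fg$ is a graded Lie algebra and $P\in\fg_{-1}$, then $\fg_1$ has the familiar product $ab=[[P,a],b]$. If $\fs$ is a graded Lie algebra whose degrees are bounded below, we let $T(\fs)$ be the space $\fs_{\leq1}=\bigoplus_{i\leq1}\fs_i$ with the product
\begin{equation}\label{eq:T}
a\circ b=(1-i)[a,b]\;,\qquad a\in\fs_i\;,\quad b\in\fs_{\leq1}\;.
\end{equation}
Marked diagrams, regularity and weights are defined in \S\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Up to isomorphism, the simple conservative algebras of finite growth are the following:
\begin{itemize}
\item[(I)] $\fg_1$ with the product $[[P,a],b]$, where $\fg$ is given by a regular marked Dynkin diagram of finite or affine type and $P\in\fg_{-1}$ is generic;
\item[(II)] $\fs_1$ with the product $[\partial X/\partial x_1,Y]$, where $\fs$ is of Cartan type in $n\geq2$ variables, its set of weights is $\{1,2,\ldots,w_+\}$, and $x_1$ has weight $1$;
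\item[(III)] $T(\fs)$, where $\fs$ is given by a marked Dynkin diagram of finite type, possibly with no marked node;
\item[(IV)] $T(\fs)$, where $\fs$ is of Cartan type in $n\geq2$ variables and its set of weights is $\{w_-,w_-+1,\ldots,w_+\}$, with $w_-=1$ for the types $W$, $K$ and $2w_-\leq w_++1$ for the types $S$, $H$.
\end{itemize}
The four families are disjoint. Within a family, the marked diagram up to isomorphism, or the Cartan type with its multiset of weights, is a complete invariant. The algebras in \textup{(I)} and \textup{(II)} have a left quasi-unit, and the others do not.
\end{theorem}

Regularity of a diagram is the non-vanishing of one explicit determinant; we do not tabulate the regular diagrams. For terminal algebras the answer is fully explicit (Theorem \ref{thm:terminal}). Besides the simple Lie algebras and the algebras classified by Kantor, it consists of one algebra $T(\fs)$ for each short grading of a finite-dimensional simple Lie algebra and of three series $T(W_n)$, $T(S_n)$, $T(H_n)$. We have not found these algebras in the literature. The smallest has dimension $3$, and two exceptional ones have dimensions $78$ and $133$.

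In \S\ref{sec:cons} we put the TKK construction in the form of a bijection between simple conservative algebras and certain pairs $(\fg,D)$, where $D$ is a derivation of degree $-1$. The construction is Kantor's \cite{Kan72}, and its use for classification follows \cite{CK}. Since the product is neither commutative nor anti-commutative, $\fg_0$ need not act irreducibly on $V$. Moreover $\fg$ need not be simple. Theorem \ref{thm:dichotomy} determines all the cases where it has a non-trivial graded ideal, with no hypothesis on the growth. In \S\ref{sec:growth} we combine this with Mathieu's theorem \cite{Mat} to prove Theorem \ref{thm:main}, and in \S\ref{sec:terminal} we treat terminal algebras.

Some restriction of this kind is unavoidable. In \S\ref{sec:wild} we show that a classification of \emph{all} simple conservative algebras would contain a classification of all finite-dimensional unital associative algebras.

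\section{Conservative algebras and the Tits--Kantor--Koecher construction}\label{sec:cons}

\subsection{Basic definitions and results}

All graded Lie algebras in this paper are complex and $\ZZ$-graded, with finite-dimensional components. Such an algebra $G$ is \emph{graded simple} if it is not abelian and its only graded ideals are $0$ and $G$. It has \emph{finite growth} if $\dim G_k$ is bounded by a polynomial in $|k|$. Its \emph{local part} is $G_{-1}\oplus G_0\oplus G_1$.

Let a finite-dimensional Lie algebra $G_0$, two finite-dimensional $G_0$-modules $G_{\pm1}$ and an equivariant bilinear map $G_{-1}\times G_1\to G_0$ be given. By \cite[Chapter I]{Kac68}, these data are the local part of a graded Lie algebra $G$ which is generated by them, and in which every non-zero graded ideal meets the local part. One calls $G$ the \emph{minimal} graded Lie algebra with this local part.

\begin{lemma}\label{lem:local}
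Let $H=H_{-1}\oplus H_0\oplus H_1$ be a subspace of the local part of $G$. Let $i,j$ range over the integers with $|i|,|j|,|i+j|\leq1$.
\begin{itemize}
\item[(i)] If $[H_i,H_j]\subset H_{i+j}$, then the subalgebra generated by $H$ has local part $H$. Its positive and negative parts are generated by $H_1$ and $H_{-1}$, respectively.
\item[(ii)] If $G$ is generated by its local part and $[G_i,H_j]\subset H_{i+j}$, then the ideal generated by $H$ has local part $H$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\geq1$ set $H_{\pm(k+1)}=[H_{\pm1},H_{\pm k}]$ in case (i) and $H_{\pm(k+1)}=[G_{\pm1},H_{\pm k}]$ in case (ii). By the Jacobi identity and induction on $|k|$, the sum of the $H_k$ is stable under brackets with $H$ in case (i), and with the local part of $G$ in case (ii).
\end{proof}

\begin{lemma}\label{lem:bounded}
A graded simple Lie algebra $\fs$ whose degrees are bounded above or below has finite growth.
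\end{lemma}

\begin{proof}
We may assume that $\fs_k=0$ for $k<-d$. Set $\fm=\fs_{<0}$. If $\fm=0$ then $\fs_{>0}$ is a proper ideal, since $\fs$ is perfect, and $\fs=\fs_0$. Otherwise let $x\in\fs_k$, $k\geq0$, and consider the map
$$
U(\fm)\to\fs/\fs_{\geq0}\;,\qquad u\mapsto u\cdot x\;.
$$
If it vanishes, the ideal $U(\fs_{\geq0})U(\fm)\cdot x$ lies in $\fs_{\geq0}$, and so $x=0$. The map is zero outside the components of $U(\fm)$ of degrees $-k-1,\ldots,-k-d$. Their dimensions grow polynomially by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\subsection{Conservative pairs}\label{sec:TKK}

For a graded Lie algebra $\fg$ with a derivation $D$ of degree $-1$, we write $\tg=\CC D\ltimes\fg$ and place $D$ in degree $-1$.

\begin{definition}
We call $(\fg,D)$ a \emph{conservative pair} if:
\begin{itemize}
\item[(P1)] the only $D$-stable subalgebra containing $\fg_1$ is $\fg$;
\item[(P2)] $\fg$ is not abelian, and its only $D$-stable graded ideals are $0$ and $\fg$;
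\item[(P3)] $D^2\fg_1=\fg_{-1}$.
\end{itemize}
An isomorphism of pairs is an isomorphism of graded Lie algebras which intertwines the derivations.
\end{definition}

\begin{lemma}\label{lem:generation}
Let $D$ be a derivation of degree $-1$ of a graded Lie algebra $\fg$. Let $U\subset\fg_1$ be a subspace such that
$$
[DU,U]\subset U\;,\qquad[DU,D^2U]\subset D^2U\;,
$$
and let $\fa$ be the subalgebra generated by $DU$. Then the smallest $D$-stable subalgebra $\Gamma$ containing $U$ has local part $D^2U\oplus\fa\oplus U$.
\end{lemma}

\begin{proof}
The algebra $\fa$ preserves $U$ and $D^2U$, so $D\fa\subset D^2U$ by the Leibniz rule. Moreover
$$
[D^2a,b]=D[Da,b]-[Da,Db]\in\fa
$$
for $a,b\in U$. Hence Lemma \ref{lem:local}(i) applies to the subspace $(\CC D\oplus D^2U)\oplus\fa\oplus U$ of $\tg$, which generates $\CC D\oplus\Gamma$.
\end{proof}

Let $(\fg,D)$ be a conservative pair. Taking $U=\fg_1$, we see that $\fg_0$ is generated by $D\fg_1$. Also $\tg$ is generated by its local part, so $\fg_{>0}$ is generated by $\fg_1$ and $\tg_{<0}$ by $\tg_{-1}$. Finally $\fg=[\fg,\fg]$ by (P2).

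\begin{proposition}\label{prop:fromLie}
Let $(\fg,D)$ be a conservative pair. Then:
\begin{enumerate}
\item if $x\in\fg_k$, $k\leq0$, and $[x,\fg_1]=0$, then $x=0$;
\item $V=\fg_1$ with the product $ab=[Da,b]$ is a simple conservative algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Z$ be the centraliser of $\fg_1$ in $\fg_k$. The space $\sum_{j\geq0}(\ad\tg_{-1})^jZ$ is stable under the local part of $\tg$. It is therefore a $D$-stable graded ideal of $\fg$. It lies in $\fg_{\leq0}$, so it is zero.

(2) For $w\in\tg_{-1}$ set $\mu_w(x,y)=[[w,x],y]$, where $x,y\in V$. Then $\mu=\mu_D$, and $A\cdot\mu_w=\mu_{[A,w]}$ for $A\in\fg_0$. It follows that
\begin{equation}\label{eq:muw}
L_a\cdot\mu=-\mu_{D^2a}\;,\qquad L_b\cdot(L_a\cdot\mu)=-\mu_{[Db,D^2a]}\;,
\end{equation}
and $V$ is conservative by (P3). If $DV=0$ then $\fg$ is generated by $\fg_1$ and is not perfect. Hence $DV\neq0$, and $VV\neq0$ by (1).

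Let $K_1$ be an ideal of $V$, and set
$$
K_0=\{A\in\fg_0\mid[A,V]\subset K_1\}\;,\qquad K_{-1}=\{w\in\fg_{-1}\mid[w,V]\subset K_0\}\;.
$$
Since $K_1$ is a left ideal and $DV$ generates $\fg_0$, the three spaces $K_j$ are $\fg_0$-stable. So is the space of all $w\in\tg_{-1}$ with $[w,K_1]\subset K_0$. This last space contains $D$, because $K_1$ is a right ideal. Hence it contains $D^2V$ and is equal to $\tg_{-1}$. For $w\in\tg_{-1}$, $A\in K_0$ and $a\in V$ we now have
$$
[[w,A],a]=[w,[A,a]]-[A,[w,a]]\in K_0\;,
$$
that is, $[\tg_{-1},K_0]\subset K_{-1}$. By Lemma \ref{lem:local}(ii), $K_1$ is the component of degree $1$ of a graded ideal of $\tg$ contained in $\fg$. Thus $K_1=0$ or $K_1=V$ by (P2).
\end{proof}

By (1), the map $w\mapsto\mu_w$ is injective on $\fg_{-1}$.

\begin{theorem}\label{thm:correspondence}
The assignment $(\fg,D)\mapsto\fg_1$ induces a bijection from the isomorphism classes of conservative pairs to those of simple conservative algebras.
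\end{theorem}

\begin{proof}
Let $V$ be a simple conservative algebra. Let $G_1=V$, let $G_0$ be the Lie algebra generated by the operators $L_a$, and let $G_{-1}=\CC\mu+R$, where
\begin{equation}\label{eq:R}
R=\{L_a\cdot\mu\mid a\in V\}\;.
\end{equation}
By \eqref{eq:cons}, $R$ and $G_{-1}$ are $G_0$-modules. The bracket $[B,a]=B(a,\cdot\,)$ of $B\in G_{-1}$ and $a\in V$ is equivariant. It takes values in $G_0$, since
$$
[\mu,a]=L_a\;,\qquad[L_c\cdot\mu,a]=[L_c,L_a]-L_{ca}\;.
$$
Let $G$ be the minimal graded Lie algebra with this local part, $D=\ad\mu$, and $\fg$ the smallest $D$-stable subalgebra of $G$ containing $V$. Then $G=\fg+\CC\mu$ and $[Da,b]=ab$. By Lemma \ref{lem:generation}, $\fg_{-1}=D^2V=R$. So (P1) and (P3) hold, and $\fg$ is not abelian.

A $D$-stable graded ideal $J$ of $\fg$ is an ideal of $G$, and $J_1$ is an ideal of $V$. If $J_1=V$ then $J=\fg$. If $J_1=0$ then $J_0=0$ and $J_{-1}=0$ by the construction of the local part, so $J=0$ by minimality. This proves (P2), and hence surjectivity.

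Now let $(\fg,D)$ and $(\fg',D')$ be conservative pairs and $\varphi:\fg_1\to\fg'_1$ an isomorphism of algebras. We apply Lemma \ref{lem:generation} to the derivation $D\oplus D'$ of $\fg\oplus\fg'$ and the graph $U$ of $\varphi$. The first hypothesis is clear. For the second, let $a,b\in\fg_1$ and write $[Db,D^2a]=D^2c$. By \eqref{eq:muw} and the injectivity of $w\mapsto\mu_w$, this equation is equivalent to $L_b\cdot(L_a\cdot\mu)=L_c\cdot\mu$. It is therefore preserved by $\varphi$.

We obtain a graded subalgebra $\Gamma\subset\fg\oplus\fg'$, stable under $D\oplus D'$, with $\Gamma_1=U$. It projects onto both summands by (P1). Hence $\Gamma\cap\fg$ and $\Gamma\cap\fg'$ are stable graded ideals of $\fg$ and $\fg'$. They vanish in degree $1$, so they are zero by (P2). Thus $\Gamma$ is the graph of an isomorphism of pairs.
\end{proof}

The \emph{growth} of $V$ is by definition that of $\fg$. The \emph{order} of $V$ is the supremum of the integers $k$ with $\fg_k\neq0$. (Kantor's grading has the opposite sign.)

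\begin{proposition}\label{prop:dictionary}
Let $V$ be a simple conservative algebra with pair $(\fg,D)$. Then:
\begin{enumerate}
\item $V$ has a left quasi-unit if and only if $D$ is inner;
\item $V$ is terminal if and only if $\fg_k=0$ for all $k<-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:muw} and (P3), a left quasi-unit exists if and only if $\mu_D=\mu_w$ for some $w\in\fg_{-1}$. This holds if $D$ is inner. Conversely, if it holds, then $\delta=D-\ad w$ vanishes on $\fg_1$ by Proposition \ref{prop:fromLie}(1), and hence on $\fg_{>0}$. We have $[\delta x,a]=\delta[x,a]$ for $a\in\fg_1$. The same proposition and descending induction give $\delta\fg_k=0$ for all $k\leq0$.

(2) The Leibniz rule gives
$$
D^2(2ab+ba)+3[Db,D^2a]=2[D^3a,b]+[D^3b,a]\;.
$$
By \eqref{eq:muw}, $V$ is terminal if and only if the left-hand side vanishes identically. This is the case if $\fg_{-2}=0$. Conversely, let $V$ be terminal. Exchanging $a$ and $b$ we get $[D^3a,b]=0$ for all $a,b$, so that $D\fg_{-1}=D^3V=0$. Then $[D^2a,w]=D[Da,w]=0$ for $w\in\fg_{-1}$. Hence $\tg_{-1}$ is abelian, and it generates $\tg_{<0}$.
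\end{proof}

\subsection{Simplicity of the associated Lie algebra}

\begin{definition}
A graded simple Lie algebra $\fs$ is \emph{admissible} if its degrees are bounded below and it is generated by $\fs_{\leq1}$.
\end{definition}

The trivial grading $\fs=\fs_0$ is allowed. We grade $\fs[t]=\fs\otimes\CC[t]$ by setting $\deg t=1$.

\begin{proposition}\label{prop:T}
If $\fs$ is admissible, then $T(\fs)$ is a simple conservative algebra with pair $(\fs[t],d/dt)$. It has no left quasi-unit, and it determines the graded Lie algebra $\fs$ up to isomorphism.
\end{proposition}

\begin{proof}
Let $\fg=\fs[t]$ and $D=d/dt$. Then $\fg_1=\bigoplus_{i\leq1}\fs_it^{1-i}$, and the product $[Da,b]$ is \eqref{eq:T}. Property (P3) is clear. A non-zero $D$-stable graded ideal meets $\fs$. It therefore contains $\fs$ and $[\fs,\fg]=\fg$, which proves (P2).

The smallest $D$-stable subalgebra $\Gamma$ containing $\fg_1$ contains $\fs_{\leq1}$, and hence $\fs$. It also contains $t\fs_{\leq0}$, which is non-zero since $\fs$ is perfect. So the graded ideal $\{x\in\fs\mid tx\in\Gamma\}$ is equal to $\fs$, and $\Gamma=\fg$. This proves (P1). Finally $D$ does not preserve the ideal $t\fs[t]$, so it is not inner, and $\fs=\ker D$.
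\end{proof}

The next result is the converse. Its proof adapts the Taylor expansion which underlies the theorems of Block \cite{Block} and Guillemin \cite{Gui} on minimal ideals. Here the degrees of $\fg$ are not assumed to be bounded below; this is part of the conclusion.

\begin{theorem}\label{thm:dichotomy}
Let $V$ be a simple conservative algebra with pair $(\fg,D)$. Then either $\fg$ is graded simple, or $V\simeq T(\fs)$ for an admissible $\fs$.
\end{theorem}

\begin{proof}
The ideal of $\fg$ generated by the local part contains $\fg_{\geq-1}$. The quotient by it is perfect and negatively graded, hence zero. So a graded ideal is proper exactly when it does not contain the local part, which has finite dimension.

Assume that $\fg$ is not graded simple. By Zorn's lemma there is a maximal proper graded ideal $\fn\neq0$. The quotient $\fs=\fg/\fn$ is graded simple. With $\pi:\fg\to\fs$ the projection, we define
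$$
\tau:\fg\to\fs[[t]]\;,\qquad\tau(x)=\sum_{k\geq0}\pi(D^kx)\frac{t^k}{k!}\;.
$$
This is a homomorphism of Lie algebras which intertwines $D$ with $d/dt$. Its kernel is a $D$-stable graded ideal contained in $\fn$, so $\tau$ is injective.

The space $\tau^{-1}(t^k\fs[[t]])=\{x\mid D^jx\in\fn\text{ for }j<k\}$ is graded. Let $J_k\subset\fs$ consist of the coefficients of $t^k$ in $\tau(x)$, for $x$ in this space. The subspaces $J_k$ are graded, $J_0=\fs$ and $[J_k,J_l]\subset J_{k+l}$. In particular they are ideals. By (P2) we have $D\fn\not\subset\fn$, so $J_1\neq0$. Hence $J_1=\fs$, and $J_k=\fs$ for all $k$ since $\fs$ is perfect.

It follows that, for all $p$ and $k$, truncation gives a surjection
$$
\tau(\fg_p)\longrightarrow\fs_p\oplus\fs_{p-1}t\oplus\cdots\oplus\fs_{p-k}t^k\;.
$$
As $\fg_0$ has finite dimension, the degrees of $\fs$ are bounded below. Therefore $\tau$ is an isomorphism from $(\fg,D)$ onto $(\fs[t],d/dt)$. If $\fs'$ is the subalgebra generated by $\fs_{\leq1}$, then $\fs'[t]$ is $D$-stable and contains $\fg_1$. So $\fs'=\fs$ by (P1).
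\end{proof}

\begin{corollary}\label{cor:automatic}
A simple conservative algebra has finite growth if it is terminal, if it has finite order, or if its Lie algebra is not graded simple.
\end{corollary}

\begin{proof}
If $\fg=\fs[t]$, apply Lemma \ref{lem:bounded} to $\fs$. Otherwise apply it to $\fg$, using Proposition \ref{prop:dictionary}(2) in the terminal case.
\end{proof}

\section{Conservative algebras of finite growth}\label{sec:growth}

\subsection{Preliminaries on graded simple Lie algebras}\label{sec:prelim}

\subsubsection{Finite-dimensional and loop algebras}
Let $\ff$ be a finite-dimensional simple Lie algebra graded by $\ZZ/m\ZZ$, $m\geq1$. The associated \emph{loop algebra} is $\bigoplus_{k\in\ZZ}\ff_{k\bmod m}\,u^k$, graded by the powers of $u$. Its centroid is $\CC[u^{\pm m}]$.

Consider a connected Dynkin diagram of finite or affine type. Let $\fg$ be the corresponding simple Lie algebra, or the derived affine algebra modulo its centre, with Chevalley generators $e_i,f_i$. Integers $s_i\geq0$, not all zero in the affine case, define a grading by $\deg e_i=-\deg f_i=s_i$. The resulting algebra is graded simple, and a non-degenerate invariant form pairs $\fg_k$ with $\fg_{-k}$. Every graded finite-dimensional simple Lie algebra, and every loop algebra with $\fg_1\neq0$, arises in this way. The diagram with its labels $s_i$ is unique up to isomorphism; see \cite[Chapter 8]{Kac90} for the affine case.

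If all the $s_i$ are $0$ or $1$, we speak of a \emph{marked diagram}, the marked nodes being those with $s_i=1$.

\begin{definition}
A marked diagram with at least one marked node is \emph{regular} if the polynomial
$$
P\longmapsto\det\big((\ad P)^2:\fg_1\to\fg_{-1}\big)
$$
on $\fg_{-1}$, computed in any bases, is not zero. An element $P$ is \emph{generic} if this polynomial does not vanish at $P$.
\end{definition}

The term ``regular'' is borrowed from the theory of prehomogeneous vector spaces \cite{SK}.

\subsubsection{Lie algebras of Cartan type}
These are the simple Lie algebras of polynomial vector fields $W_n$ ($n\geq1$), $S_n$ ($n\geq3$), $H_n$ ($n\geq2$ even) and $K_n$ ($n\geq3$ odd) in the variables $x_1,\ldots,x_n$. The first consists of all vector fields, and the second of those with zero divergence. For $H_n$ we name the variables $q_i,p_i$ and use the symplectic form $\sum dp_i\wedge dq_i$. For $K_n$ we name them $q_i,p_i,z$ and use the contact form $dz+\sum p_i\,dq_i$. Elements of $H_n$ and $K_n$ are described by their generating functions.

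We grade these algebras by assigning positive integer \emph{weights} to the variables. For $H_n$ and $K_n$ we require that the weights of $p_i$ and $q_i$ add up to a number $d$ independent of $i$, which is also the weight of $z$. A generating function of weight $k$ then gives a field of degree $k-d$. We write $w_-$ and $w_+$ for the least and the greatest weight. We always take $x_1$ to have weight $w_-$, with $x_1=q_1$ for $H_n$ and $K_n$. Thus $\partial_1=\partial/\partial x_1$ belongs to the algebra in all four cases.

The \emph{principal} grading $\fs=\bigoplus\fs^{(k)}$ gives weight $2$ to $z$ and weight $1$ to all other variables. We shall use the following classical facts \cite{Kac68,Mor,Rud}.
\begin{itemize}
\item[(C1)] The algebra $\fs^{(0)}$ is $\mathfrak{gl}_n$, $\fsl_n$, $\mathfrak{sp}_n$, $\mathfrak{csp}_{n-1}$, respectively. Let $n\geq2$. Then $\fs^{(1)}$ generates $\bigoplus_{k>0}\fs^{(k)}$. It is an irreducible $\fs^{(0)}$-module for $S_n$ and $H_n$. For $W_n$ and $K_n$ it has an irreducible submodule with irreducible quotient, given by the fields with zero divergence and by the cubic forms in $p,q$, respectively.
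\item[(C2)] For any choice of weights, a derivation of non-zero degree is inner.
\item[(C3)] The type and the multiset of weights are invariants of the graded Lie algebra. Indeed, up to sign, the weights are the degrees in the quotient of its completion by the unique maximal open subalgebra.
\end{itemize}

\begin{theorem}[Mathieu \cite{Mat}; see also \cite{Yat} for the gradings of Cartan type]\label{thm:mathieu}
A graded simple Lie algebra of finite growth is isomorphic to one of the following: a graded finite-dimensional simple Lie algebra; a loop algebra; a Lie algebra of Cartan type, with a grading by positive weights or the opposite of such a grading; the Witt algebra $\CC[u^{\pm1}]\,d/du$ with $\deg u\neq0$.
\end{theorem}

For each of these algebras we have to find the derivations which make it a conservative pair. They will all be inner, so the following lemma applies.

\begin{lemma}\label{lem:unique}
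Let $P,P'\in\fg_{-1}$. If $(\fg,\ad P)$ and $(\fg,\ad P')$ are conservative pairs, then they are isomorphic.
\end{lemma}

\begin{proof}
By (P1), $\fg$ is generated by $\fg_{-1}\oplus\fg_1$. So its graded automorphisms form a linear algebraic group, which contains $\exp\ad\fg_0$. By (P3), $[\fg_0,P]=[\fg_0,P']=\fg_{-1}$. Hence the orbits of $P$ and $P'$ are both Zariski open in $\fg_{-1}$, and they coincide.
\end{proof}

\subsection{The finite-dimensional and loop cases}

\begin{proposition}\label{prop:diagrams}
Let $\fg$ be a graded finite-dimensional simple Lie algebra or a loop algebra. It belongs to a conservative pair if and only if it is given by a regular marked diagram. In this case the pair is unique up to isomorphism, and $D=\ad P$ with $P$ generic.
\end{proposition}

\begin{proof}
Let $(\fg,D)$ be a conservative pair. We first show that $D$ is inner, which needs proof only for a loop algebra. The commutator $[D,u^m]$ is an element of degree $m-1$ of the centroid. If $m>1$ it is zero. Then $D$ induces a derivation of $\fg/(u^m-1)\fg=\ff$, which is $\ad A$ for some $A\in\ff_{-1}$. Each $\fg_k$ embeds in this quotient, so $D=\ad(Au^{-1})$. If $m=1$, the same argument gives $D=c\,d/du+\ad(Au^{-1})$ with $c\in\CC$ and $A\in\ff$. But then $D\fg_0=[A,\ff]u^{-1}\neq\fg_{-1}$, contrary to (P3).

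A simple root is not a sum of two positive roots, and $\fg_1$ generates $\fg_{>0}$. Hence no label $s_i$ exceeds $1$. Since $\dim\fg_1=\dim\fg_{-1}\neq0$, property (P3) says that the diagram is regular and that $D=\ad P$ with $P$ generic.

Conversely, let the diagram be regular and $P$ generic. Then (P2) and (P3) hold for $D=\ad P$. The local part contains the Chevalley generators. So the subalgebra generated by $\fg_{-1}\oplus\fg_1$, which is normalised by $\fg_0$, is a graded ideal and equals $\fg$. Together with (P3), this gives (P1). Uniqueness is Lemma \ref{lem:unique}.
\end{proof}

\begin{example}
Take the weighted Dynkin diagram of a non-zero even nilpotent element and mark the nodes with label $2$. This diagram is regular by the representation theory of $\fsl_2$.
\end{example}

\begin{example}
Affine diagrams do occur. Mark the two end nodes $\alpha_0,\alpha_2$ of $G_2^{(1)}$, whose null root is $\alpha_0+2\alpha_1+3\alpha_2$. Then $\fg_0=\fsl_2\oplus\CC$ acts on $\fg_{-1}=\CC^2\oplus\CC^2$, the centre acting with weights $3$ and $-1$. The group $SL_2$ is transitive on each non-zero level set of $\det(v,w)$, and the centre rescales this function. So $\ad P:\fg_0\to\fg_{-1}$ is bijective if $P=(v,w)$ and $\det(v,w)\neq0$. Its transpose $-\ad P:\fg_1\to\fg_0$ is then bijective too. We obtain a $4$-dimensional simple conservative algebra of finite growth and infinite order.
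\end{example}

\subsection{The Cartan case}

In this subsection $\fs$ is a Lie algebra of Cartan type, graded by positive weights.

\begin{proposition}\label{prop:weights}
The algebra $\fs$ is admissible if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $n\geq2$;
\item[(ii)] every integer between $w_-$ and $w_+$ is a weight;
\item[(iii)] $w_-=1$ for the types $W$, $K$, and $2w_-\leq w_++1$ for the types $S$, $H$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\fs'$ be the subalgebra generated by $\fs_{\leq1}$.

$(\Longrightarrow)$ For $W_1$ we have $\fs'\subset\fsl_2$, so (i) is necessary.

Suppose that $w_-<c<w_+$ and that $c$ is not a weight. Let $B$ be the ring of polynomials in the variables of weight less than $c$. A field in $\fs_{\leq1}$ maps such a variable to a polynomial of weight at most $c$, which lies in $B$. So $\fs'$ preserves $B$. However, $\fs$ does not. For $W_n$, $S_n$ and $H_n$ this is because $\fs^{(0)}$ acts irreducibly on the span of the variables. For $K_n$, the field with generating function $zp_1$ maps $q_1\in B$ to $\pm z\notin B$. Hence (ii) is necessary.

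For $K_n$, condition (ii) says that $d-1$ is the weight of some $p_i$ or $q_i$, so $w_-=1$. For $W_n$ with $w_->1$, all fields in $\fs_{\leq1}$, and hence in $\fs'$, have constant divergence. For $S_n$ and $H_n$, the elements of $\fs^{(k)}$ with $k\geq1$ have degrees at least $2w_--w_+$. If this number exceeds $1$, then $\fs'\subset\fs^{(-1)}\oplus\fs^{(0)}$. Hence (iii) is necessary.

$(\Longleftarrow)$ Clearly $\fs'$ contains $\fs^{(k)}$ for $k<0$. Order the variables by weight. By (ii), the Chevalley generators of the semisimple part of $\fs^{(0)}$ have degrees $0$ or $\pm1$. The centre of $\fs^{(0)}$ has degree $0$. So $\fs^{(0)}\subset\fs'$.

For $W_n$ and $S_n$, let $x_n$ have weight $w_+$. Consider the following elements of $\fs^{(1)}$:
$$
\begin{array}{c|c|c}
\text{type}&\text{elements}&\text{degrees}\\ \hline
W_n&x_1^2\partial_n,\ x_1^2\partial_1&2-w_+,\ 1\\
S_n&x_1^2\partial_n&2w_--w_+\\
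H_n&q_1^3&2w_--w_+\\
K_n&q_1^3,\ zq_1&3-d,\ 1
\end{array}
$$
They lie in $\fs_{\leq1}$ by (iii). By (C1) they generate the $\fs^{(0)}$-module $\fs^{(1)}$, and so $\fs'=\fs$.
\end{proof}

\begin{proposition}\label{prop:cartan}
The algebra $\fs$ belongs to a conservative pair if and only if it is admissible and $w_-=1$. In this case the pair is isomorphic to $(\fs,\ad\partial_1)$. With the opposite grading, $\fs$ belongs to no conservative pair.
\end{proposition}

\begin{proof}
Suppose that $\fs$, with either grading, belongs to a conservative pair. By (C2) and (P1), it is generated by $\fs_{-1}\oplus\fs_1$, so it is admissible. If $w_->1$, all fields in $\fs_{-1}\oplus\fs_1$ vanish at the origin and generate a proper subalgebra. Hence $w_-=1$.

From now on let $\fs$ be admissible with $w_-=1$. The operator $\ad\partial_1$ is surjective on $\fs$. To see this, integrate with respect to $x_1$ the coefficients of a field in $W_n$, an $(n-2)$-form which is a potential for a field in $S_n$, or a generating function. Thus
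\begin{equation}\label{eq:onto}
[\partial_1,\fs_k]=\fs_{k-1}\qquad\text{for all }k\;.
\end{equation}
Admissibility and \eqref{eq:onto} give (P1) and (P3) for $D=\ad\partial_1$, and (P2) is clear. Uniqueness follows from (C2) and Lemma \ref{lem:unique}.

For the opposite grading, (P3) would give $\dim\fs_1\leq\dim\fs_{-1}$. By \eqref{eq:onto}, $\ad\partial_1$ would then be injective on $\fs_1$ and on $\fs_0$. We show that it is not. For $W_n$ and $S_n$, Proposition \ref{prop:weights} provides a variable $y\neq x_1$ of weight $1$ or $2$. The field $y\partial_1$ has degree $0$ or $1$ and commutes with $\partial_1$. For $H_n$ and $K_n$ with $d\leq3$ we use the generating function $p_1^2$, of degree $d-2$. If $d\geq4$, then $1$, $2$ and $3$ all occur among the weights of the $p_i$ and $q_i$. So there is a second pair of variables, and we use $p_2q_2$, of degree $0$.
\end{proof}

\subsection{The classification}

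\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:correspondence}, we have to classify the conservative pairs $(\fg,D)$ of finite growth.

Suppose that $\fg$ is graded simple, and apply Theorem \ref{thm:mathieu}. The derivations of the Witt algebra are inner, and its components of degrees $\pm1$ generate at most a copy of $\fsl_2$. It is therefore excluded by (P1). The other cases give families (I) and (II), by Propositions \ref{prop:diagrams}, \ref{prop:weights} and \ref{prop:cartan}.

By Proposition \ref{prop:T}, Theorem \ref{thm:dichotomy} and Corollary \ref{cor:automatic}, the remaining pairs correspond bijectively to the admissible algebras $\fs$. By Lemma \ref{lem:bounded} and Theorem \ref{thm:mathieu}, such an algebra is finite-dimensional or of Cartan type with positive weights. A finite-dimensional $\fs$ is admissible if all its labels are at most $1$. If some $s_i\geq2$, then $\fs_{\leq1}$ lies in the proper parabolic subalgebra whose roots have non-positive coefficient at $\alpha_i$. This gives family (III). Proposition \ref{prop:weights} gives family (IV).

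The statement on isomorphisms follows from \S\ref{sec:prelim}, because $V$ determines the graded Lie algebra $\fg$, and also $\fs$ in the last two families. The statement on left quasi-units follows from Proposition \ref{prop:dictionary}(1).
\end{proof}

\begin{corollary}\label{cor:order}
The simple conservative algebras of finite order correspond bijectively to the regular marked Dynkin diagrams of finite type. In particular, they all have a left quasi-unit. The order is the sum of the coefficients of the highest root at the marked nodes.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} applies by Corollary \ref{cor:automatic}. In all its other cases the degrees of $\fg$ are unbounded above.
\end{proof}

\begin{corollary}\label{cor:finite}
In each dimension there are finitely many isomorphism classes of simple conservative algebras of finite growth.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:fromLie}(1), $\dim\fg_0\leq(\dim V)^2$. Since $\fg_0$ contains the standard torus, this bounds the number of nodes of the diagram, or the number $n$ of variables. For admissible weights we have $w_-\leq w_+-w_-+1\leq n$, so $w_+<2n$.
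\end{proof}

\section{Terminal algebras}\label{sec:terminal}

\subsection{Main examples}

\begin{example}\label{ex:quadratic}
Let $\fs$ be $W_n$ ($n\geq2$), $S_n$ ($n\geq3$) or $H_n$ ($n\geq2$ even), with the principal grading. We denote by $Q(\fs)$ the space of fields in $\fs$ with homogeneous quadratic coefficients, with the product
$$
XY=[\partial X/\partial x_1,Y]\;.
$$
The algebra $T(\fs)$ consists of all fields in $\fs$ with coefficients of degree at most $2$. Its product is $X\circ Y=(2-k)[X,Y]$ when the coefficients of $X$ are homogeneous of degree $k$. The dimensions are as follows:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\fs&W_n&S_n&H_n\\ \hline
\dim Q(\fs)&\frac12n^2(n+1)&\frac12n(n-1)(n+2)&\binom{n+2}{3}\\
\dim T(\fs)&\frac12n(n+1)(n+2)&\frac12(n+1)(n^2+2n-2)&\binom{n+3}{3}-1
\end{array}
$$
\end{example}

\begin{example}\label{ex:short}
Let $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$ be a finite-dimensional simple Lie algebra with $\fs_1\neq0$. Such a \emph{short} grading is given by marking one node with coefficient $1$ in the highest root. Up to isomorphism, and in Bourbaki's numbering, the possibilities are:
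$$
\begin{array}{c|c|c|c|c|c|c|c}
\text{diagram}&A_\ell&B_\ell&C_\ell&D_\ell&D_\ell&E_6&E_7\\ \hline
\text{range}&\ell\geq1&\ell\geq2&\ell\geq3&\ell\geq4&\ell\geq5&&\\
\text{node}&i\leq(\ell+1)/2&1&\ell&1&\ell&1&7
\end{array}
$$
Here $T(\fs)$ is the space $\fs$ itself, and $L_a$ is $2\ad a$, $\ad a$ or $0$ for $a$ of degree $-1$, $0$ or $1$. For instance, $T(\fsl_2)$ has a basis $e,h,f$ whose non-zero products are
$$
h\circ e=2e\;,\qquad h\circ f=-2f\;,\qquad f\circ e=-2h\;,\qquad f\circ h=4f\;.
$$
\end{example}

\subsection{The classification of simple terminal algebras}

\begin{theorem}\label{thm:terminal}
The following is a complete list of the finite-dimensional simple complex terminal algebras, without repetitions:
\begin{enumerate}
\item the simple Jordan algebras;
\item the algebras $Q(W_n)$, $Q(S_n)$, $Q(H_n)$ of Example \ref{ex:quadratic};
\item the simple Lie algebras;
\item the algebras $T(\fs)$ of Example \ref{ex:short};
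\item the algebras $T(W_n)$, $T(S_n)$, $T(H_n)$ of Example \ref{ex:quadratic}.
\end{enumerate}
Those with a left quasi-unit are the algebras in \textup{(1)} and \textup{(2)}.
\end{theorem}

The case with a left quasi-unit is the one settled by Kantor in \cite{Kan89}.

\begin{proof}
By Corollary \ref{cor:automatic} and Proposition \ref{prop:dictionary}(2), we must select from Theorem \ref{thm:main} the cases with $\fg_k=0$ for $k<-1$. Note that $\fs[t]$ and $\fs$ have the same lowest degree.

The lowest degree of an algebra of Cartan type is $-w_+$. So in families (II) and (IV) all the weights are $1$. This excludes $K_n$ and gives (2) and (5). In family (III) the grading of $\fs$ is trivial or short, which gives (3) and (4).

In family (I) the diagram has finite type and the grading is short. Then $\fg_2=0$, so $ab-ba=D[a,b]=0$. Thus $V$ is commutative and terminal, hence a Jordan algebra. Conversely, the classical TKK algebra of a simple Jordan algebra is a finite-dimensional simple Lie algebra with a short grading. With the derivation given by the copy of the unit in degree $-1$, it is the conservative pair of that Jordan algebra. So every simple Jordan algebra lies in family (I).
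\end{proof}

\section{Conservative algebras of arbitrary growth}\label{sec:wild}

Let $A\neq0$ be a finite-dimensional unital associative algebra, and let $C(A)$ be the space of linear maps $A\to A$. As a Lie algebra, $A$ acts on $C(A)$ by
\begin{equation}\label{eq:Aaction}
(a\cdot\psi)(x)=[a,\psi(x)]-\psi(ax)\;.
\end{equation}
We give $C(A)$ the product
$$
\mu(\varphi,\psi)=\varphi(1)\cdot\psi\;.
$$
Identifying $\varphi$ with the bilinear map $(x,y)\mapsto\varphi(x)y$, one may regard $C(A)$ as a subalgebra of Kantor's universal conservative algebra \cite{Kan90}.

\begin{theorem}\label{thm:wild}
The algebra $C(A)$ is simple and conservative, and it has a left unit. Moreover $C(A)\simeq C(A')$ if and only if $A\simeq A'$.
\end{theorem}

\begin{proof}
The element $1\in A$ acts as minus the identity, so any $\varphi$ with $\varphi(1)=-1$ is a left unit. The action \eqref{eq:Aaction} is faithful. Indeed, if $a\notin\CC1$, we can choose $\psi$ with $\psi(1)=0$ and $\psi(a)\neq0$, and then $(a\cdot\psi)(1)\neq0$.

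For $x\in A$ set $\mu_x(\varphi,\psi)=\varphi(x)\cdot\psi$, so that $\mu=\mu_1$. The map $x\mapsto\mu_x$ is injective by faithfulness. By \eqref{eq:action} and \eqref{eq:Aaction},
$$
(a\cdot\mu_x)(\varphi,\psi)=\big([a,\varphi(x)]-(a\cdot\varphi)(x)\big)\cdot\psi=\mu_{ax}(\varphi,\psi)\;.
$$
Hence the space $R$ of \eqref{eq:R} is $\{\mu_x\mid x\in A\}\simeq A$, and $L_\varphi$ acts on it as left multiplication by $\varphi(1)$. So $C(A)$ is conservative. The operators induced on $R$ by the $L_\varphi$ form an associative subalgebra of $\End(R)$ isomorphic to $A$. Thus $C(A)$ determines $A$.

Let $K\neq0$ be an ideal of $C(A)$. It is stable under $A$, so
$$
\fc=\{a\in A\mid a\cdot C(A)\subset K\}
$$
is a Lie ideal of $A$. Since $K$ is a right ideal, $\varphi(1)\in\fc$ for all $\varphi\in K$. It follows that
$$
\varphi(x)=[x,\varphi(1)]-(x\cdot\varphi)(1)\in\fc\qquad\text{for all }\varphi\in K,\ x\in A\;.
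$$
In particular $\fc$ contains some $a\neq0$. For any $\psi\in C(A)$ we have $a\cdot\psi\in K$, and so
$$
\psi(a)=[a,\psi(1)]-(a\cdot\psi)(1)\in\fc\;.
$$
Therefore $\fc=A$, and $K\supset1\cdot C(A)=C(A)$.
\end{proof}

The classification of finite-dimensional unital associative algebras is wild: it contains the classification of pairs of matrices up to simultaneous conjugation \cite{BBLPS}. By Theorem \ref{thm:wild} the same holds for simple conservative algebras, even for those with a left unit. This is in contrast with Corollary \ref{cor:finite}.

\end{document}
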